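# Threshold for self-averaging of the complex admittance in disordered media of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex admittance χ of the random trap model is studied on a d-dimensional cylinder of length N with M sites per cross section. A necessary and sufficient condition for self-averaging is proved for every distribution of jump rates, every dimension and every aspect ratio, and the order of the sample-to-sample variance is determined. For the power law ρ(w) = αw^(α−1) with α < 1, the condition is M ≫ N/ln N in two dimensions and M ≫ N in three or more. For α ≥ 1 it always holds. This corrects the conclusions of Kawasaki, Odagaki and Kehr for α = 1 and for square and cubic samples. The limiting Cole-Cole plot is found in all cases of the power law, uniformly in frequency. At the threshold width a one-parameter family of random admittances appears. Above the threshold the fluctuations are Gaussian, with an explicit covariance.

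## I. INTRODUCTION

In a boundary perturbation experiment, an oscillating current enters a disordered sample at one end and is collected at the other [2]. The ratio of the two amplitudes is the complex admittance. A disorder average describes such a measurement only if different large samples give the same admittance, that is, only if the admittance is self-averaging.

Kawasaki, Odagaki and Kehr [1] examined this question for jump rates with density $\alpha w^{\alpha-1}$ on $(0,1)$. They used the first-order expansion in frequency, whose coefficient is the mean first passage time (MFPT), together with numerical solutions. They concluded that self-averaging fails in chains for $0<\alpha\le1$, and in two and three dimensions for $0<\alpha<1$.

Infinite lattices are now well understood for $\alpha<1$. On $\mathbb Z$ the walk converges to the singular diffusion of Fontes, Isopi and Newman (FIN), which retains the disorder [3]. On $\mathbb Z^d$ with $d\ge2$ it converges to fractional kinetics, which does not [4]. The latter result already casts doubt on the conclusion of Ref. [1] for square and cubic samples. One-dimensional walks with more general traps have further limits, the spatially subordinated Brownian motions [5].

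Less is known about finite samples. Luo and Tang gave an approximate theory of the sample dependence of the first passage time distribution in a ball [6], and Ref. [7] treats fluctuations of the diffusivity. Channels have been studied at fixed cross section for the disorder-averaged drift [8]. To our knowledge, the width at which self-averaging sets in has not been determined.

In this paper we determine that width, as part of a criterion valid for all trap distributions, and we find the admittance below, at and above it. The main tool is a sample-by-sample reduction of the cylinder to a one-dimensional ladder, with an error that vanishes uniformly in the width. Two ingredients are borrowed. Dressing a scatterer by its local Green function is standard in scattering theory [9]. Linearizing in the single-site variables to obtain Gaussian fluctuations is familiar from random Schrödinger operators and the crushed ice problem [10].

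Section II defines the model and Sec. III gives the reduction. The criterion is proved in Sec. IV. Section V treats the Cole-Cole plot and Sec. VI the fluctuations in wide samples. Section VII compares the results with Ref. [1]. Standard theorems and a lattice estimate are placed in the Appendix.

## II. A trap model of the boundary perturbation experiment

The sites are $x=(n,m)$, with $0\le n<N$ and $m\in(\mathbb Z/W\mathbb Z)^{d-1}$. A layer has $M=W^{d-1}$ sites, and the layer $n=N$ is a sink. The width $W\ge3$ may depend on $N$ in any way. We write $n,n'$ for the layers of $x,x'$, and $1_n$ for the indicator of layer $n$.

A carrier at $x$ jumps to each neighbor at rate $w_x=1/\tau_x$. The $\tau_x$ are independent copies of a nonconstant random variable $\tau\in(0,\infty)$. The *power law* of Ref. [1] is $P(\tau>t)=t^{-\alpha}$ for $t\ge1$.

Let $(Lf)_x=\sum_{x'\sim x}(f_x-f_{x'})$, with $f=0$ on the sink, and let $(f,h)=\sum_xf_xh_x$. For an input current $J$ spread uniformly over layer 0, the master equation is $\dot P=-L(P/\tau)+J1_0/M$. The admittance at frequency $\omega$ is therefore $\chi(i\omega)$, where

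$$\chi(s)=M^{-1}(1_0,G_V1_{N-1}),\qquad G_V=(L+V)^{-1},\qquad V_x=s\tau_x. \tag{1}$$

As noted in Ref. [1], $\chi$ is the Laplace transform of the first passage time distribution. By complex conjugation it suffices to take $V_x$ in the closed first quadrant $\mathcal Q$.

The disorder average is $\langle\cdot\rangle$, the average over sites is $\mathrm{av}$, and $\mathrm{Var}\,Z=\langle|Z-\langle Z\rangle|^2\rangle$. We call the admittance **self-averaging** if

$$\sup_{\omega\in\mathbb R}\mathrm{Var}\,\chi(i\omega)\to0\qquad(N\to\infty).$$

This definition presupposes no frequency scale. Throughout, $N$ is large, and positive constants $c,C$ do not depend on $N$ or $W$.

The shape of the sample enters through one number. For $k\in(\mathbb Z/W\mathbb Z)^{d-1}$ define $\theta_k\ge0$ by $\cosh\theta_k=1+\sum_j[1-\cos(2\pi k_j/W)]$, and put

$$g=\frac1M\sum_{k:\,\theta_k\ge1/N}\frac1{2\sinh\theta_k},\qquad \gamma=g+\frac NM,\qquad \kappa_N=\frac{Mg}N. \tag{2}$$

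Here $g$ is the access resistance of a single site, $N/M$ is the resistance of the sample, and $\kappa_N$ is their ratio. Note that $\gamma\le2N$. By Appendix B,

$$g=0\ \ (d=1),\qquad g=\frac{\ln\min(N,W)}{2\pi}+O(1)\ \ (d=2),\qquad c\le g\le C\ \ (d\ge3). \tag{3}$$

The Green function $G=L^{-1}$ splits as

$$G(x,x')=\frac{N-\max(n,n')}M+G^\perp(x,x'),$$

where $G^\perp(x,\cdot)$ sums to zero on each layer. Write $g_n=G^\perp(x,x)$. Let $e_N=0,\ 1,\ N^{-1/4}$ for $d=1$, $d=2$, $d\ge3$, respectively. Appendix B shows that $0\le g_n\le G(x,x)\le N$ and

$$(\mathrm{av}|g_n-g|^4)^{1/4}\le Ce_N,\qquad \sum_{x'}G^\perp(x,x')^2\le Ce_NN^2,\qquad \frac{e_N}\gamma\le\frac C{\ln N}. \tag{4}$$

Put $\rho_n=\max(1,g/G(x,x))$. Since $G(x,x)\ge\max(g_n,1/(2d))$, we have $\rho_n\le1+2d|g_n-g|$. Hence $\mathrm{av}\,\rho_n^4\le C$.

## III. The complex admittance and an equivalent ladder

### A. The effect of one trap

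Define

$$u=G_V1_{N-1},\qquad v=G_V1_0/N,\qquad y_x=\frac{V_x}{1+gV_x}\in\mathcal Q .$$

The admittance is the mean of $u$ over layer 0. The Feynman-Kac formula gives $|G_V|\le G$ entrywise, so $|u_x|\le1$ and $|v_x|\le1-n/N$.

**Lemma 1.** *For every $\mathcal Q$-valued $V$,*

$$|V_xG_V(x',x)|\le\frac{G(x',x)\,|V_x|}{|1+G(x,x)V_x|}\le\rho_nG(x',x)|y_x|. \tag{5}$$

*Proof.* Let $f=G_V(\cdot,x)/G_V(x,x)$. By the strong Markov property, $|f_{x'}|$ is at most the probability of reaching $x$ from $x'$, which is $G(x',x)/G(x,x)$.

Next, $1/G_V(x,x)=(\bar f,(L+V)f)$. Since $f_x=1$, the Dirichlet principle gives $(\bar f,Lf)\ge1/G(x,x)$. Thus $1/G_V(x,x)$ equals $1/G(x,x)+V_x$ plus an element of $\mathcal Q$, and adding such an element cannot decrease the modulus. This proves the first inequality. The second follows from $|1+gV_x|\le\rho_n|1+G(x,x)V_x|$. ∎

A superscript $(x)$ will mean that $V_x$ has been set to zero. With $\Gamma_x=G_V^{(x)}(x,x)$, the resolvent identity gives

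$$\chi-\chi^{(x)}=-\frac NMv_xV_xu_x^{(x)},\qquad u_x=\frac{u_x^{(x)}}{1+\Gamma_xV_x},\qquad v_x=\frac{v_x^{(x)}}{1+\Gamma_xV_x}. \tag{6}$$

### B. Reduction to one dimension

Let $Y_n$ be the mean of $y_x$ over layer $n$. Let $\hat u,\hat v$ be the functions $u,v$ of the one-dimensional chain with potential $Y$. This chain is a ladder circuit in which each trap, a capacitor $\tau_x$, is attached through a resistor $g$.

**Proposition 2.** *Let the $V_x\in\mathcal Q$ be independent and identically distributed, with*

$$|y_x|\le A/\gamma,\qquad N^2\langle|y_x|\rangle\le A. \tag{7}$$

*Then for $f=u$ and for $f=v$,*

$$\big\langle|M^{-1}(1_0,f)-\hat f_0|\big\rangle+\mathrm{av}\big\langle|f_x-\hat f_n|\big\rangle\le C_A(\ln N)^{-1/2},$$

*where $C_A$ depends only on $A$ and $d$.*

*Proof.* Write $f=G_Vh$. Put $\psi_x=y_x\hat f_n$ and $R=G^\perp\psi-g\psi$. Then

$$L\hat f=h-Y\hat f,\qquad LG^\perp\psi=\psi-Y\hat f,\qquad V\hat f=(1+gV)\psi .$$

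These give $(L+V)(\hat f-G^\perp\psi)=h-VR$, and hence the exact identity

$$f-\hat f=-G^\perp\psi+G_VVR. \tag{8}$$

We now bound $R_x$ by a quantity independent of $V_x$. Since $G^\perp$ sums to zero on each layer,

$$R_x=(g_n-g)y_x\hat f_n-g_n\langle y\rangle\hat f_n+\sum_{x'\ne x}G^\perp(x,x')(y_{x'}-\langle y\rangle)\hat f_{n'} .$$

With $\hat f_N=0$, the chain equation gives $\hat f_j-\hat f_{j+1}=\sum_{l\le j}(h_l-Y_l\hat f_l)$. The total variation of $\hat f$ is therefore at most $1+A+S_x$, where $S_x=(N/M)\sum_{x'\ne x}|y_{x'}|$. Summation by parts yields

$$|R_x|\le R_x^*:=\frac{A|g_n-g|}\gamma+\frac AN+(1+A+S_x)Z_x,$$

$$Z_x=\max_j\Big|\sum_{x'\ne x,\ n'\le j}G^\perp(x,x')(y_{x'}-\langle y\rangle)\Big| .$$

By (7), $\langle|y|^2\rangle\le A^2/(\gamma N^2)$, and so $\langle S_x^2\rangle\le2A^2$. Doob's inequality and (4) give $\langle Z_x^2\rangle\le CA^2/\ln N$. The Cauchy-Schwarz inequality then gives

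$$\mathrm{av}\,\rho_n\langle R_x^*\rangle\le C_A(\ln N)^{-1/2}.$$

The variable $R_x^*$ is independent of $V_x$, and its mean depends only on $n$. The sum of $G(x',\cdot)$ over a layer is at most $N$. Lemma 1 therefore implies, for every $x'$,

$$\langle|(G_VVR)_{x'}|\rangle\le\sum_xG(x',x)\rho_n\langle|y|\rangle\langle R_x^*\rangle\le A\,\mathrm{av}\,\rho_n\langle R_x^*\rangle .$$

The other term of (8), $G^\perp\psi=g\psi+R$, has zero mean on each layer. Its expected modulus at $x$ is at most $A/N+\langle R_x^*\rangle$. Both bounds follow. ∎

### C. Solution of the ladder

For a finite $\mathcal Q$-valued measure $\mu$ on $[0,1]$, define $\phi$ and $\phi^*$ by

$$\phi(\xi)=1+\int_0^\xi(\xi-\eta)\phi(\eta)\,\mu(d\eta),\qquad \phi^*(\xi)=1-\xi+\int_\xi^1(\eta-\xi)\phi^*(\eta)\,\mu(d\eta). \tag{9}$$

Summing the chain equation twice shows that

$$\hat u_n=\frac{\phi(n/N)}{\phi(1)},\qquad \hat v_n=\frac{\phi^*(n/N)}{\phi(1)}\qquad\text{for}\quad\mu=\mu_N:=\frac NM\sum_xy_x\delta_{n/N}. \tag{10}$$

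We use three properties of (9).

1. Since $\mathrm{Re}(\bar\phi\phi')=\int_0^\xi|\phi'|^2+\int_0^\xi|\phi|^2\,\mathrm{Re}\,d\mu\ge0$, we have $|\phi|\ge1$. The same identity, started from the right end, gives $\phi^*\ne0$ on $[0,1)$.
2. Gronwall's inequality bounds $|\phi|$ and $|\phi^*|$ by $e^{\|\mu\|}$, where the total variation satisfies $\|\mu\|\le\sqrt2\,|\mu[0,1]|$.
3. Weak convergence of $\mu$ implies uniform convergence of $\phi$ and $\phi^*$. Indeed, by property 2 these functions are uniformly Lipschitz, and any limit point solves the limiting Volterra equation, whose solution is unique.

## IV. The condition for self-averaging of the complex admittance

The strength of trapping at frequency $\omega$ is measured by

$$\nu_N(\omega)=N^2\langle\min(|\omega|\tau,1/\gamma)\rangle .$$

It increases continuously in $|\omega|$ from 0 to $N^2/\gamma\ge N/2$. Define the time $t_N$ by $\nu_N(1/t_N)=1$, and put

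$$\sigma=\frac{\gamma\tau}{t_N},\qquad r_N=\frac{\langle\min(\sigma,1)^2\rangle}{\langle\min(\sigma,1)\rangle}\le1,\qquad \Delta_N=\frac{r_N}{1+\kappa_N}. \tag{11}$$

By construction, $\langle\min(\sigma,1)\rangle=\gamma/N^2=(1+\kappa_N)/(NM)$. In particular $t_N/\gamma\to\infty$. The inequality $\min(a,1)\ge a-a^2$ gives

$$\nu_N(b/t_N)\ge b-b^2r_N\qquad(b>0). \tag{12}$$

**Theorem 1.** *For every distribution of $\tau$, every $d\ge1$ and every sequence of widths, the admittance is self-averaging if and only if $\Delta_N\to0$. Moreover, for $\mathrm{Re}\,z\ge0$,*

$$\mathrm{Var}\,\chi(z/t_N)\le C\max(1,|z|^2)\Delta_N,\qquad \sup_\omega\mathrm{Var}\,\chi(i\omega)\ge\mathrm{Var}\,\chi(1/t_N)\ge c\Delta_N. \tag{13}$$

For the power law, direct integration gives three cases.

1. If $0<\alpha<1$, then $r_N\to2(1-\alpha)/(2-\alpha)$. Self-averaging is equivalent to $\kappa_N\to\infty$. By (3), this never holds for $d=1$. It means $M\ln N/N\to\infty$ for $d=2$, and $M/N\to\infty$ for $d\ge3$.
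2. If $\alpha=1$, then $r_N$ is of order $1/\ln N$, and every shape is self-averaging.
3. If $\alpha>1$, then $r_N\to0$, and again every shape is self-averaging.

Samples with $W=N$ and $d\ge2$ have $\kappa_N\to\infty$. They are thus self-averaging for every trap distribution.

### A. The order of the variance

*Upper bound.* The inequalities $G(x,x)\ge(N-n)/M$ and $G(x,x)\ge g/\rho_n$ imply $(1-n/N)/G(x,x)\le2\rho_n/\gamma$. By (6) and the first inequality in (5),

$$|\chi-\chi^{(x)}|\le\frac{2\rho_n}{1+\kappa_N}\min(\gamma|V_x|,1).$$

The Efron-Stein inequality (Appendix A) gives

$$\mathrm{Var}\,\chi(s)\le\frac C{1+\kappa_N}\,\frac{N^2}\gamma\big\langle\min(\gamma|s|\tau,1)^2\big\rangle. \tag{14}$$

The first bound in (13) follows.

*Lower bound.* Take the real potential $V=\sigma/\gamma$. We first show that

$$\mathrm{av}\langle u_xv_x\rangle\ge c. \tag{15}$$

If $\kappa_N\ge1$, then (7) holds with $A=2$. If $\kappa_N<1$, condition on the event that all $\sigma_x\le1$. Its probability is at least $(1-2/(NM))^{NM}\ge c$. Under this conditioning the sites remain independent, and (7) again holds with $A=2$.

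In both cases $\langle\|\mu_N\|\rangle\le2$, and (10) gives $\hat u_n\hat v_n\ge(1-n/N)e^{-2\|\mu_N\|}$. Jensen's inequality and Proposition 2 prove (15).

By (4), all but a vanishing fraction of the sites satisfy $G(x,x)\le2\gamma$. Consider such a site. Equation (6) gives

$$-\frac{\partial\chi}{\partial\sigma_x}=\frac{u_x^{(x)}v_x^{(x)}}{(1+\kappa_N)(1+\Gamma_xV_x)^2}.$$

Here $0<\Gamma_x\le2\gamma$ and $u_x^{(x)}v_x^{(x)}\ge u_xv_x$. The conditional mean $\langle\chi\,|\,\sigma_x\rangle$ is thus decreasing in $\sigma_x$, and on $[0,1]$ its slope has modulus at least $\langle u_xv_x\rangle/[9(1+\kappa_N)]$. Comparing two independent copies of $\sigma_x$, we obtain

$$\mathrm{Var}\langle\chi\,|\,\sigma_x\rangle\ge\frac{\langle u_xv_x\rangle^2}{81(1+\kappa_N)^2}\mathrm{Var}\min(\sigma,1).$$

We also have $\mathrm{Var}\min(\sigma,1)\ge c\langle\min(\sigma,1)^2\rangle$. To see this, consider $\langle\min(\tau,T)\rangle^2/\langle\min(\tau,T)^2\rangle$ as $T\to\infty$. If $\langle\tau^2\rangle<\infty$, it tends to $\langle\tau\rangle^2/\langle\tau^2\rangle<1$. Otherwise it tends to 0, because $\langle\min(\tau,T)\rangle\le b+[P(\tau>b)\langle\min(\tau,T)^2\rangle]^{1/2}$ for every $b$.

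Now sum over $x$, using (15) and the bound $\mathrm{Var}\,\chi\ge\sum_x\mathrm{Var}\langle\chi\,|\,\sigma_x\rangle$. The result is $\mathrm{Var}\,\chi(1/t_N)\ge c\Delta_N$.

Finally, for $s>0$,

$$\chi(s)=\int\chi(i\omega)\frac{s\,d\omega}{\pi(s^2+\omega^2)}. \tag{16}$$

Hence $\mathrm{Var}\,\chi(s)\le\sup_\omega\mathrm{Var}\,\chi(i\omega)$. This proves (13) and the necessity of $\Delta_N\to0$.

### B. The high frequency behavior

Sufficiency requires control of arbitrarily high frequencies.

**Lemma 3.** *For $K\ge1$,*

$$\limsup_{N\to\infty}\Big\langle\sup_{\omega:\ \nu_N(\omega)\ge K}|\chi(i\omega)|^2\Big\rangle\le CK^{-1/2}.$$

*Proof.* Extend $u$ by 1 and $v$ by 0 on the sink. Green's identity on the layers $0,\dots,n$ gives, for every $n<N$,

$$\frac MN\chi=\sum_m(v_{n,m}u_{n+1,m}-v_{n+1,m}u_{n,m}).$$

Sum over $n$, collect the coefficient of each $u_x$, and use $|u|\le1$. This gives

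$$M|\chi|\le3\sum_{n,m}|v_{n,m}-v_{n+1,m}|\le3(NM\mathcal E)^{1/2},\qquad \mathcal E=(\bar v,(L+|V|)v).$$

Put $h=1_0/N$. Since $V$ is $\mathcal Q$-valued,

$$\mathcal E\le\sqrt2\,|(\bar v,(L+V)v)|=\sqrt2\,|(\bar v,h)|\le\sqrt2\,\mathcal E^{1/2}(h,G_{|V|}h)^{1/2}.$$

Consequently $|\chi|^2\le18\,\zeta(|V|)$, where $\zeta(U)=(1_0,G_U1_0)/(NM)$. The function $\zeta$ decreases when the nonnegative potential $U$ increases.

Choose $\omega_K>0$ with $\nu_N(\omega_K)=K$, and put $U=\min(\omega_K\tau,1/\gamma)$. The supremum in the lemma is at most $18\zeta(U)$. Proposition 2 applies to $U$ with $A=K$, and gives $\langle\zeta(U)\rangle=\langle\hat v_0\rangle+o(1)$.

Let $\delta=K^{-1/2}$ and $X=\mu_N[0,\delta]$. Constancy of the Wronskian of $\phi$ and $\phi^*$ gives $\hat v_0=\int_0^1\phi^{-2}$. For $\xi\ge\delta$ we have $\phi(\xi)\ge1+(\xi-\delta)X$. Hence $\hat v_0\le\min(1,\delta+1/X)$.

The variable $X$ is a sum of independent terms in $[0,1]$. Since $y\ge U/2$, its mean is at least $\delta K/2$. Chebyshev's inequality gives $P(X<\delta K/4)\le8/(\delta K)$. Thus $\langle\hat v_0\rangle\le13K^{-1/2}$. ∎

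It remains to treat the frequencies with $\nu_N(\omega)<K$. If $r_N\le1/(4K)$, then (12) shows that $|\omega|t_N\le2K$, and (13) bounds the variance by $4CK^2\Delta_N$. If $r_N>1/(4K)$, then (14) bounds it by $CK/(1+\kappa_N)\le4CK^2\Delta_N$.

When $\Delta_N\to0$, we let $N\to\infty$ and then $K\to\infty$. This completes the proof of Theorem 1. ∎

## V. The Cole-Cole plot of a long sample

### A. The three limits

For $0<\alpha<1$ put $c_\alpha=\pi\alpha/\sin\pi\alpha$ and $q_z(\beta)=z\beta/(1+z\beta)$. The beta integral gives

$$\int_0^\infty q_z(\beta)\,\alpha\beta^{-\alpha-1}d\beta=c_\alpha z^\alpha\qquad(\mathrm{Re}\,z\ge0). \tag{17}$$

Introduce the time scales

$$t_{\rm wide}=(c_\alpha N^2g^{\alpha-1})^{1/\alpha},\qquad t_{\rm thin}=(N/M)(NM)^{1/\alpha}.$$

Let $(\xi_j,\beta_j)$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $d\xi\,\alpha\beta^{-\alpha-1}d\beta$. Almost surely $\sum_j\beta_j<\infty$. For $0\le\kappa<\infty$ define $\chi_\kappa(z)=1/\phi(1)$, where $\phi$ solves (9) with

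$$\mu=\sum_j\frac{z\beta_j}{1+\kappa z\beta_j}\,\delta_{\xi_j}. \tag{18}$$

**Theorem 2.** *The following limits hold in the supremum norm over all $\omega\in\mathbb R$.*

1. *If $r_N\to0$, then $\chi(i\omega/t_N)\to1/\cosh\sqrt{i\omega}$ in probability. This includes the power law with $\alpha\ge1$.*
2. *For the power law with $\alpha<1$ and $\kappa_N\to\infty$, $\chi(i\omega/t_{\rm wide})\to1/\cosh[(i\omega)^{\alpha/2}]$ in probability.*
3. *For the power law with $\alpha<1$ and $\kappa_N\to\kappa<\infty$, $\chi(i\omega/t_{\rm thin})\to\chi_\kappa(i\omega)$ in distribution.*

For a chain, the first case is in line with Stone's theorem [11], and $\chi_0$ is the passage time transform of the FIN diffusion [3]. The second limit is that of fractional kinetics [4]. For $\kappa>0$, Eq. (18) has the form of a spatially subordinated Brownian motion [5]. Here that form is produced by ordinary traps and the transverse geometry alone.

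*Proof.* We first fix $z\in\mathcal Q$ and take $s=z/t$, where $t$ is the relevant time scale. Suppose that (7) holds and that

$$N^2\langle y\rangle\to k^2,\qquad (N^3/M)\langle|y|^2\rangle\to0. \tag{19}$$

Chebyshev's inequality then gives $\mu_N\to k^2d\xi$ weakly in probability. By Sec. III C, uniformly in $\xi=n/N$ and in probability,

$$\hat u_n-\frac{\cosh k\xi}{\cosh k}\to0,\qquad \hat v_n-\frac{\sinh k(1-\xi)}{k\cosh k}\to0. \tag{20}$$

Proposition 2 then gives $\chi\to1/\cosh k$.

*Case 1.* When $\kappa_N<1$, set $V_x=0$ at the sites with $\sigma_x>1$. This alters the sample with probability at most $NM\,P(\sigma>1)\le2r_N\to0$. When $\kappa_N\ge1$, no change is needed, since $|y|\le1/g\le2/\gamma$. In both situations,

$$|\gamma y-z\min(\sigma,1)|\le C_z\min(\sigma,1)^2 .$$

Hence (7) holds, $N^2\langle y\rangle=z+O(r_N)$, and $(N^3/M)\langle|y|^2\rangle=O(\Delta_N)$. This is (19) with $k^2=z$.

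*Case 2.* Put $\epsilon=g/t_{\rm wide}$. Then $\epsilon^\alpha=g/(c_\alpha N^2)\to0$ and $gy=q_z(\epsilon\tau)$. For any function with $|F(\beta)|\le C\min(\beta,1)$,

$$\frac{N^2}g\langle F(\epsilon\tau)\rangle=\frac1{c_\alpha}\int_\epsilon^\infty F(\beta)\,\alpha\beta^{-\alpha-1}d\beta\ \to\ \frac1{c_\alpha}\int_0^\infty F(\beta)\,\alpha\beta^{-\alpha-1}d\beta. \tag{21}$$

Take $F=q_z$, $|q_z|$ and $|q_z|^2$. We find that $N^2\langle y\rangle\to z^\alpha$, that $N^2\langle|y|\rangle$ is bounded, and that $(N^3/M)\langle|y|^2\rangle=O(1/\kappa_N)$. Also $|y|\le2/\gamma$. Thus (7) and (19) hold with $k^2=z^\alpha$.

*Case 3.* Put $\beta_x=\tau_x/(NM)^{1/\alpha}$. Then, exactly,

$$\mu_N=\sum_x\frac{z\beta_x}{1+\kappa_Nz\beta_x}\,\delta_{n/N}.$$

For each $b>0$, the points $(n/N,\beta_x)$ with $\beta_x>b$ converge to the corresponding Poisson points. The remaining atoms have expected total variation at most $|z|\alpha b^{1-\alpha}/(1-\alpha)$. So $\mu_N$ converges in distribution to (18), jointly for finitely many $z$. Hence $\hat u_0\to\chi_\kappa(z)$ in the same sense.

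Now set $V_x=0$ wherever $\beta_x>K$. The modified potential satisfies (7) with $A$ depending on $K$, $z$ and $\kappa$. It differs from the original with probability at most $K^{-\alpha}$. Applying Proposition 2 and then letting $K\to\infty$ gives $\chi-\hat u_0\to0$ in probability.

*Uniformity in frequency.* It remains to prove tightness in the space of continuous functions vanishing at infinity. The function $\chi$ is the Laplace transform of a probability distribution, and $\min(2,a)\le3(1-e^{-a})$ for $a\ge0$. Therefore

$$\sup_{|\omega-\omega'|\le\delta}|\chi(i\omega/t)-\chi(i\omega'/t)|\le3[1-\chi(\delta/t)].$$

By the limits just proved, the right side tends to zero in probability when $N\to\infty$ and then $\delta\to0$.

Decay at infinity follows from Lemma 3, provided $\liminf_N\nu_N(b/t)\to\infty$ as $b\to\infty$. In case 1 this follows from (12). In cases 2 and 3, direct integration shows that $\nu_N(b/t)$ tends to a positive multiple of $b^\alpha$. ∎

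### B. The random limits

**Proposition 4.** *For every $\omega\ne0$, $\mathrm{Var}\,\chi_\kappa(i\omega)>0$. For real $z\downarrow0$,*

$$1-\langle\chi_\kappa(z)\rangle\sim c_\alpha I_1z^\alpha,\qquad \mathrm{Var}\,\chi_\kappa(z)\sim(1-\alpha)c_\alpha I_2z^\alpha,\qquad I_p=\int_0^1\ell^p(\ell+\kappa)^{\alpha-p}d\ell. \tag{22}$$

*Different values of $\kappa$ give different laws, even after a rescaling of frequency.*

*Proof.* Adding an atom of mass $a\ne0$ at $\xi<1$ changes $\phi(1)$ by $a\phi(\xi)\phi^*(\xi)$, which is nonzero by Sec. III C. By the Mecke formula (Appendix A), $\chi_\kappa(i\omega)$ cannot be almost surely constant.

For $z>0$, let $a_j$ be the masses in (18). Put $\ell_j=1-\xi_j$ and

$$b_j=\frac{\ell_ja_j}{1+\ell_ja_j}=\frac{\ell_jz\beta_j}{1+(\ell_j+\kappa)z\beta_j}.$$

Equation (9) gives $\phi(1)\ge\phi(\xi_j)(1+\ell_ja_j)$ and $1-\chi_\kappa=\sum_j\ell_ja_j\phi(\xi_j)/\phi(1)$. Hence

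$$\max_jb_j\le1-\chi_\kappa\le\sum_jb_j .$$

The $b_j$ form a Poisson process with intensity $z^\alpha\Pi$, where $\Pi$ does not depend on $z$. For $p=1,2$,

$$\Big\langle\Big(\sum_jb_j\Big)^p\Big\rangle=z^\alpha\!\int b^pd\Pi+O(z^{2\alpha}),\qquad \big\langle\max_jb_j^p\big\rangle=\int_0^1\big(1-e^{-z^\alpha\Pi(b^p>t)}\big)dt\sim z^\alpha\!\int b^pd\Pi .$$

Beta integrals give $\int b\,d\Pi=c_\alpha I_1$ and $\int b^2d\Pi=(1-\alpha)c_\alpha I_2$. This proves (22).

By (16) and (22), the law of $\chi_\kappa(i\,\cdot)$ determines $I_2/I_1$, and this ratio is unchanged by rescaling frequency. It equals 1 at $\kappa=0$. For $\kappa>0$ it is the mean of the increasing function $t/(1+t)$ over $[0,1/\kappa]$, with weight $t(1+t)^{\alpha-1}$. It therefore decreases strictly from 1 to 0 as $\kappa$ increases. ∎

## VI. Residual fluctuations in higher dimensional media

For $k=z^{\alpha/2}$, define

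$$H_z(\xi)=\frac{\cosh(k\xi)\,\sinh(k(1-\xi))}{k\cosh^2k}.$$

**Theorem 3.** *Consider the power law with $\alpha<1$ and $\kappa_N\to\infty$. On $\mathrm{Re}\,z\ge0$, the finite-dimensional distributions and second moments of $\sqrt{\kappa_N}\,[\chi(z/t_{\rm wide})-\langle\chi(z/t_{\rm wide})\rangle]$ converge to those of a centered Gaussian field $\mathcal G$. This field satisfies $\mathcal G(\bar z)=\overline{\mathcal G(z)}$ and*

$$\langle\mathcal G(z)\mathcal G(z')\rangle=\frac{z'z^\alpha-zz'^\alpha}{z'-z}\int_0^1H_zH_{z'}\,d\xi, \tag{23}$$

*where the fraction means $(1-\alpha)z^\alpha$ at $z'=z$. In particular,*

$$\kappa_N\,\mathrm{Var}\,\chi(i\omega/t_{\rm wide})\to|\omega|^\alpha\cos\frac{\pi\alpha}2\int_0^1|H_{i\omega}|^2d\xi. \tag{24}$$

*Proof.* Fix $z\in\mathcal Q$. By (6),

$$\chi-\chi^{(x)}=-\frac NMy_x\Theta_x,\qquad \Theta_x=u_x^{(x)}v_x^{(x)}\frac{1+gV_x}{1+\Gamma_xV_x}.$$

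Lemma 1 gives $|\Theta_x|\le\rho_n$. We show that $\Theta_x$ is close to $H_z(n/N)$ at most sites.

First, (5) and (6) bound both $|u_x^{(x)}-u_x|$ and $|v_x^{(x)}-v_x|$ by $N\rho_n|y_x|$, whose mean is $O(\rho_n/N)$. Together with Proposition 2 and (20), this gives

$$\mathrm{av}\big\langle|u_x^{(x)}v_x^{(x)}-H_z(n/N)|\big\rangle\to0. \tag{25}$$

Second, the resolvent identity and Lemma 1 give

$$|G(x,x)-\Gamma_x|\le\sum_{x'\ne x}G(x,x')^2\rho_{n'}|y_{x'}|.$$

By (4), $\sum_xG(x,x')^2\le N^3/M+Ce_NN^2$. Also $|G(x,x)-g|\le N/M+|g_n-g|$. Hence

$$\mathrm{av}\langle|\Gamma_x/g-1|\rangle\le C(1/\kappa_N+e_N/g)\to0. \tag{26}$$

Fix $0<\delta<1/2$. Let $E_x$ be the event that at least one of the moduli in (25) and (26) exceeds $\delta$. This event is independent of $V_x$, and $\mathrm{av}\,P(E_x)\to0$. Outside $E_x$, whatever the value of $V_x$,

$$\Big|\frac{1+\Gamma_xV_x}{1+gV_x}-1\Big|=|\Gamma_x-g|\,|y_x|\le\delta,$$

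and so $|\Theta_x-H_z(n/N)|\le C\delta$.

Apply the Efron-Stein inequality to $\Phi=\chi+(N/M)\sum_xH_z(n/N)y_x$. Since $|H_z|\le1$, it gives

$$\kappa_N\mathrm{Var}\,\Phi\le N^2g\langle|y|^2\rangle\big[C\delta^2+\mathrm{av}\,(1+\rho_n)^2P(E_x)\big].$$

The prefactor is bounded by (21). The last average tends to zero by the Cauchy-Schwarz inequality, because $\mathrm{av}\,\rho_n^4\le C$. As $\delta$ is arbitrary, $\kappa_N\mathrm{Var}\,\Phi\to0$.

Up to an error vanishing in mean square, $\sqrt{\kappa_N}(\chi-\langle\chi\rangle)$ therefore equals

$$-\sqrt{\kappa_N}\,\frac NM\sum_xH_z(n/N)(y_x-\langle y\rangle).$$

The summands are independent and bounded by $2/\sqrt{\kappa_N}$, so the Lindeberg theorem applies, jointly for finitely many $z$.

For the covariance, use $q_zq_{z'}=(z'q_z-zq_{z'})/(z'-z)$ in (21) and (17). This shows that $N^2g\langle y(z)y(z')\rangle$ tends to the fraction in (23). The product of the means contributes only $O(g/N^2)$. The sum over layers converges to the integral in (23). ∎

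## VII. Discussion and conclusions

Self-averaging of the admittance in the random trap model is decided by the single number $\Delta_N=r_N/(1+\kappa_N)$. Its numerator is small when no individual trap is deep enough to matter. Its denominator is large when an individual site is hard to reach.

For $\alpha<1$, these results prove the absence of self-averaging reported in Ref. [1] for chains. They extend it to every sample with $M=O(N/\ln N)$ in two dimensions or $M=O(N)$ in higher dimensions. The exponent $\alpha$ in (22) agrees with the value $1/2$ found numerically there at $\alpha=1/2$. For wider samples, and for $\alpha=1$, the admittance is self-averaging.

The disagreement for wide samples comes from the order of limits. Reference [1] correctly identifies $t_{\rm thin}$ as the scale of the MFPT. However,

$$(t_{\rm thin}/t_{\rm wide})^\alpha=\kappa_N^{1-\alpha}/c_\alpha .$$

When $\kappa_N\to\infty$, Theorem 2 therefore gives $\chi(i\omega/t_{\rm thin})\to1$ for every fixed $\omega$. The slope at zero frequency stays random, but it describes a part of the Cole-Cole plot that shrinks to a point. This is consistent with the sample-dependent far tail of the passage time distribution in Ref. [6].

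Self-averaging can be very slow. For a square sample, $\kappa_N\sim(\ln N)/2\pi$, so the variance (24) decays only as $1/\ln N$. At $N=30$, the largest size in the two-dimensional Cole-Cole plots of Ref. [1], this leading term for $\kappa_N$ is about 0.54. Visible scatter is thus to be expected. For a chain with $\alpha=1$, $\Delta_N$ is likewise of order $1/\ln N$. For a cube the variance is of order $1/N$, which matches the size dependence estimated in Ref. [6].

The proofs use the trap form of the rates, independent sites and periodic side boundaries. Random barriers and correlated landscapes are not covered.

## Appendix: Probabilistic tools and the transverse Green function

### A. Theorems used in the text

Let $F$ be a square-integrable function of independent variables $X_x$. For each $x$, let $F_x$ be any square-integrable function that does not depend on $X_x$. Then

$$\sum_x\mathrm{Var}\langle F\,|\,X_x\rangle\le\mathrm{Var}\,F\le\sum_x\langle|F-F_x|^2\rangle .$$

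The left inequality is Bessel's inequality. The right one is the Efron-Stein inequality [12].

For partial sums $S_1,\dots,S_J$ of independent centered variables, Doob's inequality states that $\langle\max_j|S_j|^2\rangle\le4\langle|S_J|^2\rangle$.

For a Poisson process $\mathcal P$ with intensity $\lambda$ and a function $f\ge0$, the Mecke formula [13] states that

$$\Big\langle\sum_{p\in\mathcal P}f(p,\mathcal P)\Big\rangle=\int\langle f(p,\mathcal P+\delta_p)\rangle\,\lambda(dp).$$

It follows that an almost surely constant functional keeps its value, almost surely, when $\lambda$-almost any point is added.

### B. Proof of Eqs. (3) and (4)

For $d=1$ we have $G^\perp=0$ and $g=0$, so let $d\ge2$. Fourier transformation in $m$ gives

$$G(x,x')=\frac1M\sum_ke^{2\pi ik\cdot(m-m')/W}K_{\theta_k}(n,n'),$$

and $G^\perp$ is the part with $k\ne0$. Here $K_\theta$ is the Green function of the chain with constant potential $2(\cosh\theta-1)$. In particular $0\le K_\theta\le K_0\le N$, which gives $0\le g_n\le G(x,x)\le N$.

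The homogeneous solutions are $\cosh\theta(n+\frac12)$ and $\sinh\theta(N-n)$. They give, for $n\le n'$,

$$K_\theta(n,n')=\frac{e^{-\theta(n'-n)}}{2\sinh\theta}\;\frac{(1+e^{-\theta(2n+1)})(1-e^{-2\theta(N-n')})}{1+e^{-\theta(2N+1)}}. \tag{27}$$

Choose $k_j\in(-W/2,W/2]$. Then $c|k|/W\le\theta_k\le C|k|/W$. With $D=\min(d-1,2)$, the number of $k\ne0$ with $\theta_k\le t$ is at most $CMt^D$. Put $\lambda_k=\min(N,1/\theta_k)$. Integrating the counting bound gives, for $p>0$ with $p\ne D$,

$$\frac1M\sum_{k\ne0}\lambda_k^p\le C(1+N^{p-D}). \tag{28}$$

By (27) and $K_\theta\le N$, we have $\sum_{n'}K_{\theta_k}(n,n')^2\le C\lambda_k^3$. Parseval's identity and (28) then give $\sum_{x'}G^\perp(x,x')^2\le CN^{3-D}$. This implies the second bound in (4).

Equation (27) also gives

$$\Big|K_\theta(n,n)-\frac1{2\sinh\theta}\Big|\le\frac C\theta\,e^{-\theta\min(n+1,\,N-n)}.$$

Measure the contribution of a mode $k\ne0$ to $g_n-g$ in the norm $(\mathrm{av}|\cdot|^4)^{1/4}$. If $\theta_k\ge1/N$, it is at most $CN^{-1/4}\theta_k^{-5/4}/M$. If $\theta_k<1/N$, it is at most $N/M$. Both are bounded by $CN^{-1/4}\lambda_k^{5/4}/M$. Equation (28) with $p=5/4$ proves the first bound in (4).

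For $d=2$ we have $1/(2\sinh\theta_k)=W/(4\pi|k|)+O(1)$. The sum in (2) runs over both signs of $k$, from $|k|$ of order $\max(1,W/N)$ up to $W/2$. This gives (3). It also gives $\gamma\ge(\ln N)/2\pi-C$, because $\ln\min(N,W)+N/W\ge\ln N$.

For $d\ge3$, Eq. (28) with $p=1$ gives $g\le C$. A fixed fraction of the modes have $\theta_k$ of order one, so $g\ge c$. The last bound in (4) follows in both cases. ∎
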